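\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\Cc}{\mathcal C}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\Pc}{P_{\mathrm c}}
\newcommand{\Pp}{P_{\mathrm{pp}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\def\norm#1{\left\| #1 \right\|}
\def\ip#1#2{\left\langle #1 , #2 \right\rangle}

\begin{document}
\title[An adiabatic theorem for the Anderson model]{An adiabatic theorem for the Anderson model at every energy and disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

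\begin{abstract}
We prove that the integrated density of states is an adiabatic invariant of the infinite volume Anderson model under slow changes, of any size, in the hopping and the disorder strength. If the random potential diffuses at an arbitrarily small rate $\gamma>0$ on the time scale of the drive, no spectral assumption is needed, and the mean square error in the adiabatic limit is at most $\gamma/2$ in every dimension and at every disorder. If the potential is frozen, the Fermi projection follows the drive in the strong operator topology whenever the Fermi level stays in purely continuous spectrum.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks what happens to the Fermi sea of an infinite disordered system when the Hamiltonian is changed slowly, everywhere in space, and by a finite amount. We give an answer which does not depend on whether the states at the Fermi level are localized or extended.

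A finite system suggests what to expect. The eigenvalues of a generic path of matrices do not cross, so a slow evolution carries the $k$th eigenvector to the $k$th eigenvector \cite{BF}. Divided by the volume, the label $k$ becomes the integrated density of states $N(E)$. This is the quantum counterpart of the phase space volume enclosed by an energy surface, which is the adiabatic invariant of an ergodic classical system \cite{Kas}. However, the argument requires a driving time which diverges with the volume. If the volume is made infinite first, the conclusion is false for a perfect crystal, because quasi-momentum is conserved and the Fermi surface cannot change its shape. The question is whether disorder restores it.

In general one studies the solution of
\begin{equation}\label{eq:IVP}
\im\,\dot U_\tau(s)\ =\ \tau H(s)\,U_\tau(s)\;,\qquad U_\tau(0)=\1\;,\qquad s\in[0,1]\;,
\end{equation}
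where $\tau$ is the duration of the process and $s$ is the scaled time. With $N_s$ the integrated density of states of $H(s)$, the statement we are after is
\begin{equation}\label{eq:goal}
U_\tau(s)\,N_0(H(0))\,U_\tau(s)^\dag\ \longrightarrow\ N_s(H(s))\;,\qquad \tau\to\infty\;.
\end{equation}
It implies that a Fermi projection evolves into the Fermi projection with the same density of particles.

The known adiabatic theorems require information about the spectrum or about the drive. The classical ones use a gap \cite{K,ASY}, and those of \cite{B,AE} use a smooth spectral projection of finite rank. Avron, Howland and Simon \cite{AHS} treat dense point spectrum under finite rank perturbations. Elgart and Schenker \cite{ES}, motivated by the quantum Hall effect, showed that the strong operator topology is the right one when there is no intrinsic time scale. Their theorem allows any spectrum, but the drive must be a unitary rotation of a fixed operator, so that no level moves relative to another. De Roeck, Elgart and Fraas \cite{DEF} allow levels to move. They prove a local adiabatic theorem in a region of exponential localization, for a weak perturbation whose strength is tied to $\tau$. They also exhibit the obstacle to going further, which is that eigenfunctions hybridize on all length scales. We know of no earlier result of the form \eqref{eq:goal} for a disordered metal, or for a Fermi level which crosses a mobility edge.

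We consider the Anderson Hamiltonian
\begin{equation}\label{eq:H}
H(s)\ =\ K(s)+\lambda(s)V_\omega
\end{equation}
on $\ell^2(\Z^d)$, possibly in a constant magnetic field. We allow the disorder to age: each site variable $\omega_x$ diffuses at a rate $\gamma\ge0$ \emph{in the scaled time}. Thus it moves by about $\sqrt\gamma$ during the whole process, however large $\tau$ is. The evolution is unitary for every realization, and at each instant $H(s)$ is the usual Anderson model.

Our main result, Theorem~\ref{at}, has two parts. For every $\gamma>0$, eq.~\eqref{eq:goal} holds up to a mean square error $\gamma/2$, with no hypothesis on the spectrum. For $\gamma=0$, the Fermi projection follows exactly if the Fermi level lies in continuous spectrum. We do not settle the case of $\gamma=0$ and a localized Fermi level, and we obtain no rate in $\tau$.

Both parts come from a classification of conserved quantities. On the continuous spectrum, the only covariant operators commuting with $H$ are the functions of $H$. On the point spectrum there are others, but hybridization prevents any of them from being differentiable in the disorder. The phenomenon which obstructs the spectral flow in \cite{DEF} is therefore what proves the theorem here.

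Section~\ref{sec:thm} states Theorem~\ref{at} and reduces it to two lemmas, which are proved in Sections~\ref{sec:cont} and~\ref{sec:pp}. Section~\ref{sec:example} gives examples which explain the form of the statements. In Section~\ref{sec:energy} we compute the limiting evolution exactly when only the disorder moves.

\section{The theorem and its reduction to conserved quantities}\label{sec:thm}

We first fix the setting. Let $\Omega=[-1,1]^{\Z^d}$ carry the uniform product measure and the shifts $(t_a\omega)_x=\omega_{x-a}$, and let $V_\omega$ be multiplication by $\omega_x$. Let $T_a$, $a\in\Z^d$, be ordinary or magnetic translations, that is, a projective unitary representation with $T_a\delta_x$ a multiple of $\delta_{x+a}$. We use three classes of operators.
\begin{enumerate}
\item $\M$ is the algebra of essentially bounded measurable families $A_\omega$ which are covariant: $A_{t_a\omega}=T_aA_\omega T_a^\dag$. It carries the trace per site $\T(A)=\E\ip{\delta_0}{A\delta_0}$, which satisfies $\T(AB)=\T(BA)$; see \cite{BES}. We put
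\[
\ip AB_2=\T(A^\dag B)\;,\qquad \norm A_2^2=\E\norm{A\delta_0}^2\;.
\]
The map $A\mapsto A\delta_0$ identifies the completion $L^2$ of $\M$ with $L^2(\Omega;\ell^2(\Z^d))$.
\item $A\in\M$ is \emph{local} if $A\delta_0$ is supported in a fixed finite set and is a continuous function of finitely many $\omega_x$. Local operators are dense in $L^2$.
\item $\W$ consists of the $A\in L^2$ whose weak derivatives $\partial_x=\partial/\partial\omega_x$ satisfy
\begin{equation}\label{eq:D}
\D(A)\ :=\ \sum_x\E\norm{\partial_xA\delta_0}^2\ =\ \sum_y\E\norm{\partial_0A\delta_y}^2\ <\ \infty\;.
\end{equation}
The two sums agree by covariance. $\D$ is the closed quadratic form of $-\Delta$, where $\Delta=\sum_x\partial_x^2$ with Neumann boundary conditions.
\end{enumerate}
A \emph{function of $H$} always means $f(H)$ with $f$ nonrandom.

In \eqref{eq:H} we assume that $\lambda$ is $C^1$ and positive. We assume that $K(s)$ is a $C^1$ family of nonrandom self-adjoint operators, of uniformly finite range, which commute with the $T_a$. Finally, for almost every $s$, the bonds $\{x,y\}$ with $\ip{\delta_x}{K(s)\delta_y}\ne0$ should connect $\Z^d$.

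Let $\omega(s)$ be the stationary Markov process with generator $\gamma\Delta$. Its coordinates are independent reflected Brownian motions, and it is constant if $\gamma=0$. Let $U_\tau$ solve \eqref{eq:IVP} with $\omega=\omega(s)$. In expressions which contain $U_\tau$, an operator at time $s$ is evaluated at $\omega(s)$, and $\E$ averages over the whole path. Set
\[
N_s(E)=\T\big(\chi(H(s)\le E)\big)\;,\qquad F(s)=N_s(H(s))\;,\qquad P_n(s)=\chi(F(s)\le n)\;.
\]
By Wegner's estimate \cite{We}, which also follows from \eqref{eq:SA} below, $N_s$ is Lipschitz with
\begin{equation}\label{eq:wegner}
N_s'(E)\ \le\ \frac1{2\lambda(s)}\;.
\end{equation}
So $F(s)$ is uniformly distributed on $[0,1]$ under $\T$, and $P_n(s)$ is the Fermi projection with $n$ particles per site. We write $\Pp$ and $\Pc$ for the projections onto the pure point and continuous subspaces.

\begin{thm}\label{at}
Let $d\ge1$, let $K$ and $\lambda$ be as above, and let $0<n<1$.
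\begin{enumerate}
\item If $\gamma>0$, then
\begin{align}
\limsup_{\tau\to\infty}\ \sup_{s\in[0,1]}\norm{U_\tau(s)F(0)U_\tau(s)^\dag-F(s)}_2^2\ &\le\ \gamma/2\;,\label{eq:main}\\
\limsup_{\tau\to\infty}\ \sup_{s\in[0,1]}\norm{U_\tau(s)P_n(0)U_\tau(s)^\dag-P_n(s)}_2^2\ &\le\ (2\gamma)^{1/3}\;.\label{eq:mainP}
\end{align}
\item If $\gamma=0$ and
\begin{equation}\label{eq:deloc}
\liminf_{\delta\downarrow0}\ \frac1\delta\int_0^1\T\big(\Pp(s)\,\chi(|F(s)-n|<\delta)\big)\,\di s\ =\ 0\;,
\end{equation}
then the left side of \eqref{eq:mainP} is zero.
\end{enumerate}
\end{thm}

\noindent{\it Remarks}:
\begin{enumerate}
\item For uniformly bounded covariant $B_\tau$, we have $\norm{B_\tau}_2\to0$ if and only if $\E\norm{B_\tau\psi}^2\to0$ for every $\psi$. This is strong operator convergence in the mean. The squared norm in \eqref{eq:mainP} is the number of excited particles and holes per site. Convergence in the operator norm is false; see Section~\ref{sec:example}.

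\item The bounds in part (1) do not depend on $d$, $K$, $\lambda$ or $n$. The drive may take the Fermi level through a mobility edge or a quantum Hall transition. By a diagonal argument, there is $\gamma(\tau)\to0$ along which \eqref{eq:goal} holds with no error.

\item Some error is unavoidable at fixed $\gamma>0$, since the diffusion itself moves energies. For isolated sites $F=(V_\omega+1)/2$, and the mean square change of $F$ is $\gamma/2$ to first order in $\gamma$. Thus \eqref{eq:main} says that hopping and driving add nothing to this amount.

\item Condition \eqref{eq:deloc} holds if, for almost every $s$, there are almost surely no eigenvalues $E$ with $N_s(E)$ in a fixed neighborhood of $n$. Singular continuous spectrum is allowed. Theorem~1.1 of the recent preprint \cite{OA} states that for $d\ge3$ and nearest neighbor hopping there is an open interval $I_d$ on which, for each sufficiently small $\lambda>0$, the spectrum is almost surely purely absolutely continuous. Given that result, part (2) applies to every small positive $\lambda(s)$ and every filling whose Fermi energy stays in a compact subset of $I_d$. Our proofs do not use \cite{OA}.
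\end{enumerate}

The main work lies in the following two lemmas. They concern a single operator $H=K+\lambda V_\omega$ with connected hopping.

\begin{lemma}\label{lem:cont}
There is a nonrandom Borel set $S$ such that $\Pc=\chi(H\in S)$. If $X\in\M$ is self-adjoint and commutes with $H$, then $X\Pc$ is a function of $H$.
\end{lemma}

\begin{lemma}\label{lem:pp}
If $X\in\M\cap\W$ is self-adjoint and commutes with $H$, then $X$ is a function of $H$.
\end{lemma}

The first sentence of Lemma~\ref{lem:cont} is essentially the zero-one law of Aizenman and Warzel \cite{AW}; see also \cite{JL1}. The second is a form of quantum ergodicity; for results of that kind on tree-like graphs, see \cite{AS}. Lemma~\ref{lem:pp} plays the part that the absence of $H^1$ eigenfunctions plays in the theory of fast advection with diffusion \cite{CKRZ}.

In the rest of this section we deduce Theorem~\ref{at} from the lemmas. We first show that weak limits of the evolved state are conserved quantities, and then test them against the expected invariant.

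Let $\Theta\in C^1([0,1])$ be real, put $Y(s)=\Theta(F(s))$, and define $X_\tau(s)\in\M$ by
\begin{equation}\label{eq:Xtau}
X_\tau(s)_\omega\ =\ \E\big[\,U_\tau(s)Y(0)U_\tau(s)^\dag\ \big|\ \omega(s)=\omega\,\big]\;.
\end{equation}
Conditioning on the present potential is a device of Pillet \cite{P}; see also \cite{KS}. Condition the integrated Heisenberg equation on $\omega(s)$. The Markov property and reversibility give
\[
X_\tau(s)\ =\ \e^{\gamma s\Delta}Y(0)-\im\tau\int_0^s\e^{\gamma(s-r)\Delta}[H(r),X_\tau(r)]\,\di r\;.
\]
This is a heat equation in $L^2$ with bounded forcing. It therefore has the usual weak form: for $B\in C^1([0,1];\W)$,
\begin{equation}\label{eq:weak}
\ip{B}{X_\tau}_2\Big|_0^s\ =\ \int_0^s\Big(\big\langle\dot B,X_\tau\big\rangle_2-\im\tau\ip B{[H,X_\tau]}_2-\gamma\D(B,X_\tau)\Big)\di r\;.
\end{equation}
Since $\ip{X_\tau}{[H,X_\tau]}_2=0$, its energy identity reads
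\begin{equation}\label{eq:energy}
\norm{X_\tau(s)}_2^2+2\gamma\int_0^s\D(X_\tau)\,\di r\ =\ \norm{Y(0)}_2^2\;.
\end{equation}
The terms containing $\D$ are absent if $\gamma=0$.

Let $X$ be a weak limit of $X_\tau$ in $L^2([0,1];L^2)$ along a sequence $\tau\to\infty$. For almost every $s$, $X(s)$ is self-adjoint with $\norm{X(s)}\le\norm\Theta_\infty$. Dividing \eqref{eq:weak} by $\tau$ and using \eqref{eq:energy}, we find
\begin{equation}\label{eq:commute}
[H(s),X(s)]=0\quad\text{for almost every }s\;.
\end{equation}
If $\gamma>0$, then \eqref{eq:energy} and lower semicontinuity also give $X(s)\in\W$ for almost every $s$.

Next define the mean velocity $b_s(E)$ of the levels by
\begin{equation}\label{eq:b}
\T\big(\dot H(s)\,h(H(s))\big)\ =\ \int h\,b_s\,\di N_s\;,\qquad \dot H=\dot K+\dot\lambda V_\omega\;,
\end{equation}
for bounded Borel $h$. Then $|b_s|\le\|\dot H(s)\|$. For polynomials $h$, cyclicity gives $\frac{\di}{\di s}\T(h(H))=\T(\dot Hh'(H))$. Hence $\partial_sN_s=-b_sN_s'$ as distributions. By \eqref{eq:wegner}, the function $g(s,E)=\Theta(N_s(E))$ is thus Lipschitz in both variables, and almost everywhere
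\begin{equation}\label{eq:transport}
\partial_sg=-b_s\,\partial_Eg\;,\qquad \lambda(s)|\partial_Eg|\le\tfrac12|\Theta'(N_s(E))|\;.
\end{equation}
Let $[-M,M]$ contain all the spectra. By mollifying and then approximating in $C^1$, we find real polynomials $g_k(s,E)$ on $[0,1]\times[-M,M]$ with these properties: $g_k\to g$ uniformly, the first derivatives converge boundedly almost everywhere, and $L_k=\sup\lambda|\partial_Eg_k|$ satisfies $\limsup L_k\le\frac12\norm{\Theta'}_\infty$.

Let $\mu$ be the spectral measure of $\delta_0$. For a polynomial $h$, the second sum in \eqref{eq:D} is the mean squared Hilbert--Schmidt norm of $\partial_0h(H)$. Since $\partial_0H$ is $\lambda$ times the projection onto $\delta_0$, this gives
\begin{equation}\label{eq:Dh}
\D(h(H))\ =\ \lambda^2\,\E\iint\Big|\frac{h(E)-h(E')}{E-E'}\Big|^2\mu(\di E)\mu(\di E')\;,
\end{equation}
where the quotient means $h'(E)$ on the diagonal. So $Y_k(s)=g_k(s,H(s))$ has $\D(Y_k(s))\le L_k^2$.

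The quantity to be estimated is
\[
D_\tau(s):=\norm{U_\tau(s)Y(0)U_\tau(s)^\dag-Y(s)}_2^2=2\norm{Y(0)}_2^2-2\ip{Y(s)}{X_\tau(s)}_2\;.
\]
Here we used that $\norm{Y(s)}_2$ is constant. Since $\norm{X_\tau}_2^2\ge2\ip Y{X_\tau}_2-\norm Y_2^2$, eq.~\eqref{eq:energy} implies
\[
2\gamma\int_0^s\D(X_\tau)\,\di r\ \le\ D_\tau(s)\;.
\]
Now take $B=Y_k$ in \eqref{eq:weak}. The commutator term vanishes, and the Cauchy--Schwarz inequality gives
\[
D_\tau(s)\ \le\ 4\norm\Theta_\infty\norm{g-g_k}_\infty-2\int_0^s\big\langle\dot Y_k,X_\tau\big\rangle_2\,\di r+L_k\sqrt{2\gamma D_\tau(s)}\;.
\]
Put $D=\limsup_\tau\sup_sD_\tau(s)$. Choose $\tau_j\to\infty$ and convergent $s_j$ such that $D_{\tau_j}(s_j)\to D$ and $X_{\tau_j}\to X$ weakly. By \eqref{eq:commute} and cyclicity,
\[
\big\langle\dot Y_k,X\big\rangle_2=\T\big(X\,[\,\partial_sg_k(s,H)+\dot H\,\partial_Eg_k(s,H)\,]\big)\;.
\]
Let $j\to\infty$ and then $k\to\infty$. Using \eqref{eq:wegner} and \eqref{eq:transport}, we obtain
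\begin{equation}\label{eq:master}
D\ \le\ 2\int_0^1|J(s)|\,\di s+\norm{\Theta'}_\infty\sqrt{\gamma D/2}\;,
\end{equation}
where
\[
J(s)\ =\ \T\big(X(s)\,(\dot H-b_s(H))\,\partial_Eg(s,H)\big)\;.
\]
By \eqref{eq:b}, adding a function of $H(s)$ to $X(s)$ does not change $J(s)$.

If $\gamma>0$, Lemma~\ref{lem:pp} gives $J=0$ almost everywhere. Then \eqref{eq:master} with $\Theta(u)=u$ is \eqref{eq:main}.

To obtain \eqref{eq:mainP}, let $(u,u')$ be random variables with joint law
\[
\operatorname{Prob}(u\in I,\ u'\in I')=\T\big(\chi(U_\tau F(0)U_\tau^\dag\in I)\,\chi(F(s)\in I')\big)\;.
\]
This is the joint spectral measure of a left and a right multiplication, which commute. Both variables are uniform on $[0,1]$. So the events $\{u\le n<u'\}$ and $\{u'\le n<u\}$ have the same probability $p$, and the squared norm in \eqref{eq:mainP} is $2p$. On each event, $|u-n|$ and $|u'-n|$ have integrals at least $p^2/2$. Hence $|u-u'|^2$ has integral at least $p^3$ on each. Thus $2p^3\le D_\tau(s)$, and \eqref{eq:mainP} follows.

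If $\gamma=0$, choose $0\le\Theta\le1$ equal to $1$ below $n-\delta$ and to $0$ above $n+\delta$, with $|\Theta'|\le1/\delta$. By Lemma~\ref{lem:cont} we may replace $X$ by $X\Pp$ in $J$. Therefore
\[
|J(s)|\ \le\ \frac{\|\dot H(s)\|}{\lambda(s)\,\delta}\ \T\big(\Pp(s)\,\chi(|F(s)-n|<\delta)\big)\;.
\]
Also $\norm{Y(s)-P_n(s)}_2^2\le2\delta$. Part (2) now follows from \eqref{eq:master} and \eqref{eq:deloc}. \qed

\section{Conserved quantities on the continuous spectrum}\label{sec:cont}

In this section and the next we divide $H$ by $\lambda$, so that $\lambda=1$, and we let $[-M,M]$ contain its spectrum. We begin with some facts about rank one perturbations \cite{SW}.

Write $\omega=(v,\hat\omega)$ with $v=\omega_0$, and put $G(z)=(H-z)^{-1}$. Let $H^\circ$ and $\kappa$ be the restrictions of $H$ and $K\delta_0$ to $\Z^d\setminus\{0\}$. Then
\begin{equation}\label{eq:rankone}
G(z)\delta_0=\frac{\Psi(z)}{v-a(z)}\;,\qquad \Im a(z)=\Im z\,\norm{\Psi(z)}^2\;,
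\end{equation}
where
\[
\Psi(z)=\delta_0-(H^\circ-z)^{-1}\kappa\;,\qquad a(z)=z-\ip{\delta_0}{K\delta_0}+\ip\kappa{(H^\circ-z)^{-1}\kappa}
\]
do not depend on $v$. For almost every $E$, the function $a$ and every coordinate of $\Psi$ have finite limits at $E\pm\im0$. We write $a(E)=a(E+\im0)$.

Let $p_\zeta(v)=\pi^{-1}\Im(v-\zeta)^{-1}$ be the Poisson kernel, understood as a point mass if $\zeta$ is real. For each $\hat\omega$ and each bounded Borel $h$ we have the spectral averaging formula
\begin{equation}\label{eq:SA}
\int_{-1}^1\di v\int h(v,E)\,\mu(\di E)\ =\ \int\di E\int_{-1}^1h(v,E)\,p_{a(E)}(\di v)\;.
\end{equation}
Indeed, let $h(v)$ be continuous with compact support. The Poisson transform of the measure $\int h(v)\mu\,\di v$ is the bounded function $\int h\,p_{a(z)}$, whose boundary values are $\int h\,p_{a(E)}$. The general case follows by a monotone class argument. In particular, the average of $\mu$ over $v$ has a density $w(E)\le\frac12$, with Poisson transform $w(z)=\frac12\int_{-1}^1p_{a(z)}(v)\,\di v$.

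The norm $\norm{\Psi(E+\im\nu)}$ increases as $\nu\downarrow0$. Let $\Cc$ be the set of $(E,\hat\omega)$ for which it diverges. The measure $\mu$ has an atom at $E$ exactly when $a(E)=v$ and $(E,\hat\omega)\notin\Cc$ \cite{SW}. Off $\Cc$ the number $a(E)$ is real. So \eqref{eq:SA} shows that, almost surely, the continuous part of $\mu$ is its restriction to $\Cc$.

Covariance enters through the following consequence of cyclicity: for $B\in\M$ and every $\nu>0$,
\begin{equation}\label{eq:trace}
\frac\nu\pi\int\E\norm{B\,G(E\pm\im\nu)\delta_0}^2\di E\ =\ \norm B_2^2\;.
\end{equation}
It lets us replace $X$ by a local operator, uniformly in $\nu$. Below, $A$ denotes a self-adjoint local operator, and $A^0$ denotes $A$ evaluated at $(0,\hat\omega)$. Thus $A^0$ does not depend on $v$, and $A-A^0$ acts within a fixed finite set of sites.

\begin{lemma}\label{lem:q}
Let $X\in\M$ be self-adjoint and commute with $H$. There is a bounded real measurable function $q(E,\hat\omega)$ such that $X\delta_0=q(H,\hat\omega)\delta_0$ almost surely.
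\end{lemma}

\begin{proof}
Let $Q$ project onto the orthogonal complement of the cyclic subspace of $\delta_0$. Neither $Q$ nor $HQ$ depends on $v$. Let $\xi$ be either $\delta_0$ or $Q\delta_y$ for some $y$, and consider the measure
\[
\sigma_\xi(I)=\ip\xi{X\chi(H\in I)\delta_0}\;.
\]
It is absolutely continuous with respect to $\mu$, and also with respect to the spectral measure of $\xi$. For either choice of $z=E\pm\im\nu$, the Lebesgue density of its absolutely continuous part is
\[
k_\xi(v,E)\ =\ \lim_{\nu\downarrow0}\ \frac\nu\pi\ip{G(z)\xi}{X\,G(z)\delta_0}\;.
\]
Replacing $X$ by $A$ changes the expression under the limit by at most
\[
e_\nu=\frac\nu\pi\norm{G(z)\xi}\norm{(X-A)G(z)\delta_0}\;,
\]
and $\E\int e_\nu\,\di E\le\norm{X-A}_2$ by \eqref{eq:trace}. Replacing $A$ by $A^0$ changes it by $o(1)$ almost everywhere, because $\nu\norm{G(z)\xi}^2$ and the coordinates of $G(z)\delta_0$ have finite limits.

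After these replacements the dependence on $v$ is explicit, by \eqref{eq:rankone}. If $\xi=Q\delta_y$, the expression times $v-a(z)$ is independent of $v$. If $\xi=\delta_0$, the expression times $|v-a(z)|^2$ is independent of $v$. Compare two independent values $v,v'$, apply Fatou's lemma to $e_\nu(v)+e_\nu(v')$, and let $\norm{X-A}_2\to0$. We find that, for almost every $(E,\hat\omega)$, the three functions
\begin{equation}\label{eq:three}
(v-a(E))\,k_{Q\delta_y}\;,\qquad \big(v-\overline{a(E)}\big)\,k_{Q\delta_y}\;,\qquad |v-a(E)|^2\,k_{\delta_0}
\end{equation}
are almost everywhere constant in $v$.

Where $\Im a(E)>0$, the first two show that both $k_{Q\delta_y}$ and $v\,k_{Q\delta_y}$ are constant, so $k_{Q\delta_y}=0$. Where $\Im a(E)=0$, the density of $\mu$ vanishes, and so does $k_{Q\delta_y}$. For the singular part we use the argument of Jak\v si\'c and Last \cite{JL2}. The singular part of the spectral measure of $Q\delta_y$ is carried by a Lebesgue null set which does not depend on $v$. By \eqref{eq:SA}, this set is $\mu$-null for almost every $v$. Hence $\sigma_{Q\delta_y}=0$ for all $y$, and $QX\delta_0=0$.

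It follows that $X\delta_0=q(H,\omega)\delta_0$ with $q=\di\sigma_{\delta_0}/\di\mu$. It remains to remove the dependence on $v$, almost everywhere for the measure in \eqref{eq:SA}. Where $\Im a(E)>0$, the third function in \eqref{eq:three} equals $\pi^{-1}q\Im a(E)$, so $q$ does not depend on $v$. Where $a(E)$ is real, only the value $v=a(E)$ occurs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Put $\varphi=\Psi(z)/\norm{\Psi(z)}$ with $z=E+\im\nu$. The idea is that on $\Cc$ this vector is an approximate eigenvector of $X$ which lives far from the origin. A local change of the potential hardly alters $X$ there, and it cannot turn $\varphi$ into an orthogonal vector. So it cannot change the eigenvalue.

By \eqref{eq:rankone}, $p_{a(z)}(v)\norm{B\varphi}^2=\frac\nu\pi\norm{BG(z)\delta_0}^2$ for any operator $B$. Write
\[
A^0-q(E)=(X-q(E))+(A-X)+(A^0-A)
\]
and average over $v$. Lemma~\ref{lem:q} gives
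\begin{multline*}
\tfrac13\,w(z)\norm{(A^0-q(E))\varphi}^2\ \le\ \int p_z(t)\,|q(t)-q(E)|^2w(t)\,\di t\\
+\frac\nu{2\pi}\int_{-1}^1\norm{(X-A)G(z)\delta_0}^2\di v+2\norm A^2\norm{\Pi\varphi}^2\;,
\end{multline*}
where $\Pi$ projects onto a fixed finite set of sites. The first term on the right is bounded, and it tends to zero for almost every $E$ by the boundary behavior of Poisson integrals. The last is bounded and tends to zero almost everywhere on $\Cc$. Let $W$ be $w(E)$ times the indicator of $\Cc$. By \eqref{eq:trace} and bounded convergence on $[-M,M]$,
\begin{equation}\label{eq:approx}
\limsup_{\nu\downarrow0}\ \E\int W\norm{(A^0-q(E))\varphi}^2\di E\ \le\ 3\norm{X-A}_2^2\;.
\end{equation}

Now take a finite set $\Lambda\not\ni0$. Replace $t=(\omega_x)_{x\in\Lambda}$ by the coordinates $t'$ of an independent copy $\omega''$, and mark the resulting quantities with a prime. Let $R$ be the compression to $\Lambda$ of $(H^\circ-z)^{-1}$ at $t=0$. By the resolvent identity and Cramer's rule,
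\[
\Phi(t)\ :=\ \det\big(\1+\operatorname{diag}(t)R\big)\,\Psi(z)
\]
is a vector valued polynomial in $t$ of degree at most $|\Lambda|$. The determinant does not vanish for $\nu>0$. So $\ip{\Phi(t)}{\Phi(t')}$ is a polynomial of degree at most $2|\Lambda|$, and its maximum modulus on the cube is $\max\norm\Phi^2$.

A nonzero polynomial of bounded degree is smaller in modulus than $\eta$ times its maximum only on a fraction $c_\Lambda(\eta)$ of the cube, where $c_\Lambda(\eta)\to0$ as $\eta\to0$. This is uniform in the polynomial, since normalized polynomials form a compact set and each has a null zero set. Hence, for every $z$ and every potential outside $\Lambda$,
\begin{equation}\label{eq:overlap}
|\ip\varphi{\varphi'}|\ge\eta\quad\text{and}\quad \eta\le\frac{\norm{\Phi(t)}}{\norm{\Phi(t')}}\le\frac1\eta
\end{equation}
with probability at least $1-c_\Lambda(\eta)$.

For almost every $E$, the determinant converges as $\nu\downarrow0$ to a polynomial in $t$ with constant term $1$. This limit is nonzero almost surely. So the second bound in \eqref{eq:overlap} and Fatou's lemma show that, almost everywhere, membership in $\Cc$ is not changed by the replacement.

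To use the first bound, we write
\begin{multline*}
(q-q')\ip\varphi{\varphi'}=\ip\varphi{((A^0)'-q')\varphi'}-\ip{(A^0-q)\varphi}{\varphi'}\\
+\ip\varphi{(A^0-(A^0)')\varphi'}\;.
\end{multline*}
The last term tends to zero on $\Cc$, because $A^0-(A^0)'$ acts within a finite set. By \eqref{eq:approx} and \eqref{eq:overlap},
\[
\E\int WW'\,|q-q'|\,\di E\ \le\ C\,c_\Lambda(\eta)+C\eta^{-1}\norm{X-A}_2\;,
\]
with $C$ depending only on $M$ and $\norm X$. Let $\norm{X-A}_2\to0$ and then $\eta\to0$. The left side vanishes.

Finally let $\Lambda\uparrow\Z^d\setminus\{0\}$. The primed quantities converge in $L^1([-M,M]\times\Omega\times\Omega)$ to their values at $\omega''$, as one sees by approximating them with functions of finitely many coordinates. So for almost every $E$, two independent samples almost surely agree on membership in $\Cc$, and they have the same $q$ whenever both have $W>0$. Thus, up to null sets, $\Cc$ has the form $\{E\in S\}$, and $q$ equals a nonrandom $f(E)$ on $\{W>0\}$. By \eqref{eq:SA}, $\Pc\delta_0=\chi(H\in S)\delta_0$ and $X\Pc\delta_0=f(H)\Pc\delta_0$. Covariance extends both identities to all sites.
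\end{proof}

\section{Avoided crossings and the proof of Lemma~\ref{lem:pp}}\label{sec:pp}

It remains to treat $E\notin S$. Write $a_x,\Psi_x,q_x,\mu_x$ for the objects of Section~\ref{sec:cont} based at the site $x$. We shall deform an eigenfunction near $0$ into one near a distant site $y$, at fixed energy, by varying only $\omega_0$ and $\omega_y$. The hypothesis $X\in\W$ will force the eigenvalue of $X$ to be nearly constant along the way.

Fix $y\ne0$, put $(v,u)=(\omega_0,\omega_y)$, and freeze all other coordinates. By the Schur complement formula, the compression of $G(z)$ to $\{0,y\}$ is
\begin{equation}\label{eq:schur}
G_2(z)\ =\ \big(\operatorname{diag}(v,u)-\Sigma(z)\big)^{-1}\;,
\end{equation}
where $\Sigma$ is a matrix Herglotz function independent of $(v,u)$.

Almost surely $\Sigma_{0y}$ is not identically zero. To see this, take a shortest path $0=x_0,\dots,x_m=y$ of bonds of $K$. In the polynomial $\ip{\delta_0}{H^{2m-1}\delta_y}$, the monomial $\omega_{x_1}\cdots\omega_{x_{m-1}}$ arises from this path alone, and its coefficient is the product of the hopping amplitudes. So this moment is almost surely nonzero, and $\ip{\delta_0}{G(z)\delta_y}\not\equiv0$. Now $\Sigma_{0y}$ is a linear combination of Herglotz functions, hence of bounded type. Its boundary values are therefore nonzero almost everywhere.

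For almost every $E\notin S$ and almost every $(v,u)$, the vectors $G(E+\im\nu)\delta_0$ and $G(E+\im\nu)\delta_y$ stay bounded. Then $\Im G_2\to0$, and \eqref{eq:schur} gives $\Im\Sigma\to0$. Thus
\[
\Sigma(E+\im0)=\begin{pmatrix}\alpha&c\\ \bar c&\beta\end{pmatrix}\;,\qquad \alpha,\beta\in\R\;,\quad c\ne0\;,
\]
and
\begin{equation}\label{eq:aa}
a_0(E)=\alpha+\frac{|c|^2}{u-\beta}\;,\qquad a_y(E)=\beta+\frac{|c|^2}{v-\alpha}\;.
\end{equation}
The equations $v=a_0(E)$ and $u=a_y(E)$ describe the same hyperbola. Let
\[
\Gamma_E=\{(v,u)\in(-1,1)^2:\ (v-\alpha)(u-\beta)=|c|^2\}\;.
\]
Each branch is the graph of a decreasing function, so it meets the square in at most one arc. We orient the arcs by increasing $v$. For $E\notin S$, formula \eqref{eq:SA} becomes
\begin{equation}\label{eq:SA2}
\di v\,\di u\,\mu_0(\di E)=\di E\;|\di u|_{\Gamma_E}\;,\qquad \di v\,\di u\,\mu_y(\di E)=\di E\;|\di v|_{\Gamma_E}\;.
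\end{equation}

Almost everywhere for the first of these measures, $E$ is an atom of $\mu_0$, and
\[
\ip{\delta_y}{\chi(H=E)\delta_0}=\lim_{\nu\downarrow0}(-\im\nu)\ip{\delta_y}{G(E+\im\nu)\delta_0}=\mu_0(\{E\})\,\frac{\bar c}{u-\beta}\ \ne\ 0\;.
\]
By Lemma~\ref{lem:q}, $\ip{\delta_y}{X\chi(H=E)\delta_0}$ is both $q_0$ and $q_y$ times this number. So $q_0=q_y$ almost everywhere on $\Gamma_E$, for almost every $E\notin S$. We denote the common value by $q$.

The main step is the following identity. For every real polynomial $h$,
\begin{multline}\label{eq:closed}
\partial_u\ip{\delta_0}{Xh(H)\delta_0}-\partial_v\ip{\delta_y}{Xh(H)\delta_y}\\
=\ \Re\big(\ip{\partial_uX\delta_0}{h(H)\delta_0}-\ip{\partial_vX\delta_y}{h(H)\delta_y}\big)\;.
\end{multline}
Indeed, the left side is real. For $h(E)=E^m$, the terms in which the derivative falls on $h(H)$ add up to
\[
\sum_{i+j=m-1}\Big(\ip{\delta_0}{XH^i\delta_y}\ip{\delta_y}{H^j\delta_0}-\ip{\delta_y}{XH^i\delta_0}\ip{\delta_0}{H^j\delta_y}\Big)\;.
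\]
This is purely imaginary, because $XH^i$ is self-adjoint. Taking real parts proves \eqref{eq:closed}.

No derivative of $h$ appears on the right of \eqref{eq:closed}. That side equals $\int h\,\di\sigma_{v,u}$ for a measure $\sigma_{v,u}$ of total variation at most $\norm{\partial_uX\delta_0}+\norm{\partial_vX\delta_y}$. Let $\theta(E)$ be the density of the absolutely continuous part of $\iint|\sigma_{v,u}|\,\di v\,\di u$. Then
\begin{equation}\label{eq:theta}
\E\int\theta\,\di E\ \le\ 4\,\E\big(\norm{\partial_yX\delta_0}+\norm{\partial_0X\delta_y}\big)\ \longrightarrow\ 0\;,\qquad|y|\to\infty\;,
\end{equation}
because the sums in \eqref{eq:D} converge.

Multiply \eqref{eq:closed} by $\zeta\in C^1_c((-1,1)^2)$ and integrate by parts. Since $h$ is arbitrary, we get an equality of measures in $E$:
\[
\iint\big(\partial_v\zeta\;q_y\,\mu_y-\partial_u\zeta\;q_0\,\mu_0\big)\,\di v\,\di u\ =\ \iint\zeta\,\sigma_{v,u}\,\di v\,\di u\;.
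\]
Compare Lebesgue densities, using \eqref{eq:SA2}. For almost every $E\notin S$,
\begin{equation}\label{eq:BV}
\Big|\int_{\Gamma_E}q\,\di\zeta\,\Big|\ \le\ \theta(E)\,\sup|\zeta|\;.
\end{equation}
This holds first for a countable dense family of $\zeta$, and then for all $\zeta$. A compactly supported $C^1$ function on one arc extends to such a $\zeta$ with the same supremum which vanishes on the other arc. So \eqref{eq:BV} says that the essential variation of $q$ on each arc is at most $\theta(E)$. Note that the size of $c$ does not enter. We only need $c\ne0$, so that the nearly vertical and nearly horizontal parts of a branch are joined.

Let $Z_x$ be the indicator of the event $\{E\notin S,\ -1<a_x(E)<\omega_x\}$. If $Z_0Z_y=1$, the points $(a_0,u)$ and $(v,a_y)$ lie on $\Gamma_E$. They lie on the same branch, that is, $u-\beta$ and $v-\alpha$ have the same sign. For by \eqref{eq:aa}, $u>\beta$ and $v<\alpha$ would give $a_0>v$, and the opposite case would give $a_y>u$. Since $q_0$ does not depend on $v$ and $q_y$ does not depend on $u$, the values of $q$ at these two points are $q_0$ and $q_y$. Therefore
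\[
Z_0Z_y\,|q_0-q_y|\ \le\ \theta(E)\qquad\text{almost everywhere.}
\]

Integrate over $E$ and $\omega$, and let $|y|\to\infty$. The pair $(Z_y,q_y)$ is a translate of $(Z_0,q_0)$. Approximating by functions of finitely many coordinates, we may replace it in the limit by an independent copy. By \eqref{eq:theta},
\[
\E\int Z_0Z_0''\,|q_0-q_0''|\,\di E\ =\ 0\;.
\]
So for almost every $E\notin S$, $q_0$ equals a nonrandom $f(E)$ on $\{Z_0=1\}$. Neither $q_0$ nor $a_0$ depends on $v$, and $v>a_0$ has positive probability whenever $|a_0|<1$. Hence $q_0=f(E)$ almost everywhere on $\{|a_0|<1\}$. By \eqref{eq:SA} and covariance, $X\Pp=f(H)\Pp$. Together with Lemma~\ref{lem:cont}, this proves Lemma~\ref{lem:pp}. \qed

\section{Why the statements take this form -- three examples}\label{sec:example}

The first example shows that disorder is necessary. Let $d\ge2$, and let $K(s)$ be the translation invariant operator with symbol
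\[
\varepsilon_s(k)=2(1+s)\cos k_1+2\sum_{j\ge2}\cos k_j\;.
\]
If $\lambda=0$, then $U_\tau$ commutes with $P_n(0)$. But $P_n(1)\ne P_n(0)$, since in the variables $\cos k_j$ the two Fermi seas are cut out by hyperplanes with different normals. So the error at $s=1$ in \eqref{eq:mainP} is a positive number independent of $\tau$ and $\gamma$, although the spectrum is purely absolutely continuous.

The second shows that the operator norm cannot be used. Keep the same $K(s)$, take $\lambda>0$, and fix $\tau$ and $\gamma$. Almost surely there are arbitrarily large boxes on which the potential is arbitrarily small for all $s$. Translate these boxes to the origin. The operators in \eqref{eq:main} then converge strongly to the same expressions with $V_\omega=0$. By lower semicontinuity of the norm,
\[
\norm{U_\tau(1)F(0)U_\tau(1)^\dag-F(1)}\ \ge\ \sup_k\big|N_0(\varepsilon_0(k))-N_1(\varepsilon_1(k))\big|\;.
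\]
The right side does not depend on $\tau$ or $\gamma$. It is positive, because $N_1$ is strictly increasing on the range of $\varepsilon_1$, and $\varepsilon_1$ is not a function of $\varepsilon_0$.

The third shows that the regularity in Lemma~\ref{lem:pp} is needed as soon as $\Pp\ne0$. For real $h\in C(\Omega)$, let $A_h$ be multiplication by $h(t_{-x}\omega)$, and put
\[
X_h=\sum_E\chi(H=E)\,A_h\,\chi(H=E)\;.
\]
This operator lies in $\M$ and commutes with $H$. Suppose it were a function of $H$ for all $h$ in a countable dense set. Then for every normalized eigenfunction $\psi$, the measure on $\Omega$ with mass $|\psi(x)|^2$ at $t_{-x}\omega$ would be determined by the eigenvalue. An atom $E$ of $\mu$ would thus confine $\omega$ to a countable set. This contradicts \eqref{eq:SA}, by which the conditional law of $\hat\omega$ given $E$ has a density. So Lemma~\ref{lem:cont} is sharp: the energy is the only conserved quantity precisely on the continuous spectrum.

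\section{The motion of the energy -- a theorem and an open question}\label{sec:energy}

Theorem~\ref{at} bounds the effect of the ageing on the energy distribution. When $K$ and $\lambda$ are constant, Lemma~\ref{lem:pp} determines this effect exactly. Consider the form $f\mapsto\D(f(H))$ on $L^2(\di N)$, with domain $\{f:f(H)\in\W\}$. It is closed, and it is densely defined because its domain contains the polynomials. Let $\mathcal L\ge0$ be the associated self-adjoint operator.

\begin{thm}\label{thm:energy}
Let $K$ and $\lambda$ be independent of $s$, let $\gamma>0$, and let $f$ be a bounded real Borel function. Define $X_\tau$ by \eqref{eq:Xtau} with $Y(0)=f(H)$. Then
\[
\lim_{\tau\to\infty}\int_0^1\norm{X_\tau(s)-(\e^{-\gamma s\mathcal L}f)(H)}_2^2\,\di s\ =\ 0\;.
\]
\end{thm}

\noindent{\it Remarks}:
\begin{enumerate}
\item Formula \eqref{eq:Dh} extends to $h\in C^1$ by approximation. Its diagonal part is the diffusion form $\lambda^2\,\E\sum_E\mu(\{E\})^2|h'(E)|^2$, and its off-diagonal part is a jump form. So the energy has a Brownian component exactly where there is point spectrum, with a coefficient given by the inverse participation ratio.
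\item Diffusion of energy through avoided crossings was predicted for driven random matrices by Wilkinson \cite{Wi}.
\end{enumerate}

\begin{proof}
Equations \eqref{eq:weak}, \eqref{eq:energy} and \eqref{eq:commute} hold for this initial condition. By Lemma~\ref{lem:pp}, every weak limit point of $X_\tau$ has the form $f_s(H)$, and $\int\D(f_s(H))\,\di s<\infty$.

In \eqref{eq:weak} take $B=\zeta(s)h(H)$ with $h(H)\in\W$ and $\zeta(1)=0$. The commutator term vanishes. In the limit we obtain the variational form of $\dot f_s=-\gamma\mathcal Lf_s$ with $f_0=f$, whose only solution is $\e^{-\gamma s\mathcal L}f$. So $X_\tau$ converges weakly.

By \eqref{eq:energy},
\[
\int_0^1\norm{X_\tau}_2^2\,\di s+2\gamma\int_0^1(1-s)\,\D(X_\tau)\,\di s\ =\ \norm{f(H)}_2^2\;,
\]
and the limit satisfies the same identity. Both integrals are weakly lower semicontinuous, so each converges to its value at the limit. Weak convergence together with convergence of the norms proves the theorem.
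\end{proof}

We close with the case left open. Theorem~\ref{at} shows that, for a Fermi level in continuous spectrum, it does not matter whether $\gamma$ is set to zero before or after $\tau\to\infty$. We expect the same in point spectrum, since the drive alone takes a localized level through more and more avoided crossings as $\tau$ grows. By the third example of Section~\ref{sec:example}, a proof will need more information about the evolution than \eqref{eq:commute}.

\end{document}
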